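# On wedge extendability across singularities of finite two-codimensional measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a $\mathcal C^{2,\alpha}$ generic submanifold of any codimension, and let $E\subset M$ be a closed set of locally finite $(\dim M-2)$-dimensional Hausdorff measure which contains no CR orbit. We assume a transversality condition almost everywhere on $E$. It is void if $E$ has measure zero or if the Levi form spans the normal space. We prove that functions holomorphic in a wedgelike domain attached to $M\setminus E$ extend to the complement of a complex hypersurface in a wedgelike domain attached to $M$. If $E$ carries no cycle of codimension two, it is wedge removable.

## 1. Introduction and statement of results

Throughout, $M$ is a connected generic submanifold of $\mathbb C^N$ of class $\mathcal C^{2,\alpha}$, $0<\alpha<1$. It has CR dimension $m\ge1$, codimension $n\ge1$ and dimension $d=2m+n$. It is *globally minimal* if it has only one CR orbit.

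We identify a neighborhood of $M$ with part of its normal bundle and write its points as $(q,\nu)$. A *wedge at* $(p,\eta)$ is a set $\{(q,\theta\nu):(q,\nu)\in O,\ 0<\theta<\theta_0\}$, where $O$ is a neighborhood of $(p,\eta)$. As in [MP1], a domain is *wedgelike, attached to* an open set $U\subset M$, if it contains a wedge at every $(p,\eta(p))$ for some continuous normal field $\eta$ on $U$.

A closed set $E\subset M$ is *$\mathcal W$-removable* if, for each wedgelike $\mathcal W_1$ attached to $M\setminus E$, all functions of $\mathcal O(\mathcal W_1)$ extend from a smaller such domain to a fixed wedgelike domain attached to $M$.

Merker and Porten [MP2] proved that $E$ is $\mathcal W$-removable if $\mathcal H^{d-2}(E)=0$ and both $M$ and $M\setminus E$ are globally minimal. Sets of positive measure need not be removable, because a pole set cuts $M$ in dimension $d-2$. We show that, under a mild condition, complex hypersurfaces are the only obstruction in this critical dimension.

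Suppose that $\mu:=\mathcal H^{d-2}|_E$ is locally finite. Then $E=E_r\cup E_u$, where $E_r$ is covered by countably many $\mathcal C^1$ submanifolds of codimension two in $M$, and $E_u$ meets every such submanifold in a null set. The tangent plane $T_pE$ is defined almost everywhere on $E_r$. We call $p\in E_r$

- *transversal* if $T_pE+T_p^cM=T_pM$;
- *degenerate* if $T_pE+T^c_pM$ is a proper subspace of $T_pM$ which contains $[\mathsf X,\mathsf Y](p)$ for all sections $\mathsf X,\mathsf Y$ of $T^cM$.

**Theorem 1.1.** *Let $E\subset M$ be a closed set of locally finite $\mathcal H^{d-2}$-measure which contains no CR orbit of $M$ and whose degenerate points form an $\mathcal H^{d-2}$-null set. Let $\mathcal W_1$ be a wedgelike domain attached to $M\setminus E$.*

**(i)** *There are a wedgelike domain $\mathcal W_2$ attached to $M$, a closed complex hypersurface $X\subset\mathcal W_2$, and a wedgelike domain $\mathcal W_3\subset(\mathcal W_1\cap\mathcal W_2)\setminus X$ attached to $M\setminus E$, such that every function of $\mathcal O(\mathcal W_1)$ agrees on $\mathcal W_3$ with a function of $\mathcal O(\mathcal W_2\setminus X)$.*

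**(ii)** *If $H^2(M,M\setminus E;\mathbb Z)=0$, one can take $X=\emptyset$. Thus $E$ is $\mathcal W$-removable.*

The assumption on orbits holds whenever $M$ is globally minimal. Nothing is required of the orbits of $M\setminus E$.

Duality identifies $H_j(M,M\setminus E)$ with $\check H_c^{d-j}(E)$, with orientation coefficients. The universal coefficient theorem therefore gives:

**Corollary 1.2.** *A set $E$ as in Theorem 1.1 is $\mathcal W$-removable if its topological dimension is at most $d-3$, or if it is homeomorphic to a proper closed subset of a connected topological $(d-2)$-manifold, or if it is compact and contractible.*

Null sets have topological dimension at most $d-3$, so the first case contains the wedge removability theorem of [MP2]. That theorem had been preceded by the hypersurface case [CS] and by the case where the Levi form spans the normal space [DS]. In the latter situation there are no degenerate points. Removability for subsets of $\mathcal C^2$ submanifolds is treated in [MP1]; see also the survey [MP3].

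For general sets of finite measure, the closest earlier result known to us is due to Dinh and Lawrence [DL], who prove analyticity of hulls when $M$ is a strictly convex hypersurface. Theorem 1.1 needs no convexity. It applies in CR dimension one and any codimension, and it allows Levi-flat regions. If $M\setminus E$ is globally minimal, its CR functions extend to some $\mathcal W_1$ by [J], [M], and hence to $\mathcal W_2\setminus X$.

Finite measure cannot be replaced by $\sigma$-finite measure: take $\sum_j2^{-j}(w-1/j)^{-1}$ on the unit sphere of $\mathbb C^2$. The assumption on orbits cannot be omitted: take $(z_1^2+z_2^2+z_3^2)^{-1}$ on $\mathbb C\times\mathbb R^3$, which has poles in every wedge along $\mathbb C\times\{0\}$. We have not been able to decide whether the assumption on degenerate points is needed, and we do not discuss $L^1$-removability.

Sections 2 and 3 reduce the theorem to a continuity principle for discs whose boundaries *cross* $E$. This reduction follows the deformation scheme of [MP1], [MP2] and uses Tumanov's discs [T]. Section 4 proves the principle from Main Lemma 4.3, which is established in Sections 5 and 6 by gluing discs. The idea of crossing a rectifiable set by a boundary uniqueness theorem goes back to Bishop [Bi]. We also use the sawtooth domains of Lusin and Privalov and the classical plurisubharmonicity of the logarithmic diameter of singular fibers.

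## 2. Localization

We use Dloussky's theorem [Dl]: *if $X$ is a complex hypersurface in a Riemann domain $\Sigma$ over $\mathbb C^N$, then the envelope of holomorphy of $\Sigma\setminus X$ is the complement of a hypersurface, possibly empty, in the envelope of $\Sigma$.*

Let $f$ be the restriction to $\mathcal W_1$ of a proper holomorphic embedding of its envelope into an affine space. Every element of $\mathcal O(\mathcal W_1)$ is an entire function of $f$.

Germs of maps holomorphic off a proper analytic set form a Hausdorff étale space over $\mathbb C^N$. Let $\pi:\Sigma\to\mathbb C^N$ be the component containing the germs of $f$. By Hartogs' theorem, the non-holomorphic germs form a hypersurface $X_\Sigma$, and $f$ is holomorphic on $\Sigma_0:=\Sigma\setminus X_\Sigma$. Dloussky's theorem continues $f$, with analytic singularities, to the envelope of $\Sigma$, which must therefore equal $\Sigma$. Hence **$\Sigma$ and $\Sigma_0$ are Stein**.

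A *fan* over an open set $U\subset M$ is an open set $\mathcal F$ projecting onto $U$, with a continuous section $\sigma:\mathcal F\to\Sigma$ of $\pi$, such that

- $\mathcal F$ is stable under $(q,\nu)\mapsto(q,\theta\nu)$ for $0<\theta\le1$;
- the cones $C_q=\mathbb R_{>0}\mathcal F_q$ generated by its fibers are convex.

A fan over a connected $U$ is wedgelike, and $\mathcal F\to U$ is a homotopy equivalence. Fix a fan $\mathcal F^0\subset\mathcal W_1$ over $M\setminus E$, with the section given by the germs of $f$.

**Proposition 2.1.** *Every fan $\mathcal F\supset\mathcal F^0$ over a set $U\neq M$ is contained in a fan over a strictly larger set. If $\sigma(\mathcal F)\subset\Sigma_0$ and $H^2(M,M\setminus E;\mathbb Z)=0$, the larger fan can also be taken with values in $\Sigma_0$.*

This implies Theorem 1.1. By Zorn's lemma there is a maximal fan $\mathcal W_2\supset\mathcal F^0$, and it lies over all of $M$. Take $X=\sigma^{-1}(X_\Sigma)$ and $\mathcal W_3=\mathcal F^0$. For (ii), maximize among fans with values in $\Sigma_0$.

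At a point of $M$ we use affine coordinates $(w,z=x+iy)\in\mathbb C^m\times\mathbb C^n$ with $d\nu=dy$ at the origin. We use $u=(w,x)$ as a chart of $M$, and $e_1$ denotes the first basis vector. After a dilation $M$ is *nearly flat*, meaning that $\nu-y$ is as small as we wish in $\mathcal C^{2,\alpha}$ on a given ball.

**Lemma 2.2.** *Let $E'=M\setminus U\ne\emptyset$. For every $\varepsilon>0$ there are nearly flat coordinates, centered at a point of $E'$, in which $E'\subset\{0\}\cup\{\operatorname{Re}w_1<\varepsilon|u|^2\}$.*

*Proof.* The set $E'$ contains no orbit, so it is not invariant under all CR vector fields. By Bony's theorem [Bo], a closed set is invariant under a Lipschitz field which is tangent to all its exterior spheres at their contact points. Hence, in some chart, a sphere touches $E'$ from outside and is not tangent to $T^cM$ there. Take its conormal as $\operatorname{Re}dw_1$ and dilate. $\square$

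## 3. Analytic discs

Consider a continuous path of analytic discs, on Jordan domains which may vary continuously, whose boundaries are lifted continuously to a Stein Riemann domain. If the lift extends over one disc, it extends continuously over all of them. Indeed, this property is open because $\pi$ is locally biholomorphic, and closed by the maximum principle. This is the usual *continuity principle*.

Given a section $\sigma:\Omega\to\Sigma$, we call a disc $A$ with boundary in $\Omega$ *good* if the boundary map $\sigma\circ A$ extends to a lift $\widetilde A$ of $A$. It is *$\Sigma_0$-good* if moreover $\widetilde A$ avoids $X_\Sigma$.

Fix $0<\beta<\alpha$, and let $M$ be nearly flat. On a given ball of the space of holomorphic discs of class $\mathcal C^{1,\beta}(\overline\Delta)$, the map
$$A\mapsto\big(w\circ A,\ \nu\circ A|_{\partial\Delta},\ x(A(1))\big)$$
is $\mathcal C^1$-close to a linear isomorphism. It is therefore a chart; inverting it amounts to solving Bishop's equation.

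Fix an open arc $I$ with $\overline I\ne\partial\Delta$, and a closed arc $J\subset I$. The discs with $A(I)\subset M$ form a $\mathcal C^1$ Banach manifold $\mathcal B$. We call $\partial\Delta\setminus\operatorname{int}J$ the *free arc*.

**Theorem 3.1.** *Let $M$ be nearly flat, and let $E\subset M$ be closed, of finite $\mathcal H^{d-2}$-measure, with a null set of degenerate points. Let $\Omega$ be open with $\Omega\cap M=M\setminus E$, and let $\sigma:\Omega\to\Sigma$ be a section. Suppose that $\sigma$ maps $M\setminus E$ into $\Sigma_0$ near almost every point of $E$.*

*Let $\mathcal B'\subset\mathcal B$ be a connected open set of discs which map the free arc into $\Omega$. If one of them is good, then $(A,\zeta)\mapsto A(\zeta)$ has a continuous lift $\mathcal B'\times\Delta\to\Sigma$. This lift equals $\sigma(A(\zeta))$ near every pair with $|\zeta|=1$ and $A(\zeta)\in\Omega$.*

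We now deduce Proposition 2.1 from this theorem, in the coordinates of Lemma 2.2.

**Deformations of $M$.** The compact set $Q=\{|u|\le5,\ \operatorname{Re}w_1\ge1/2\}$ lies in $U$. Fix a small section $g_0$ of $\mathcal F$ over $Q$. Let $\gamma\in\mathbb R^n$ range over a closed ball so small that $g_0+\gamma$ is still such a section.

Choose countably many fields $\eta_j=\chi_j\nu_j$. Here $\nu_j$ is a section of the cones $C_q$ over a closed ball $\overline B_j\subset U$ with $\mu(\partial B_j)=0$, and $\chi_j\ge0$ is smooth and positive exactly on $B_j$. We require the $\nu_j(q)$ with $q\in B_j$ to be dense in each $C_q$. We also include a family of *basic* fields, which are sections of $\mathcal F^0$ whose balls form a locally finite cover of $M\setminus E$.

Multiply the $\eta_j$ successively by small constants. We can thus make $\sum\|\eta_j\|_{\mathcal C^{2,\alpha}}$ small, and arrange the following at each point $q$. Every nontrivial finite combination, with coefficients in $[0,1]$, of the $\eta_j(q)$ with $q\in B_j$, and of $g_0(q)+\gamma$ if $q\in Q$, lies in $\mathcal F$. Each step is possible by compactness: combinations with tiny coefficients lie in $\mathcal F$ because the cones are convex, and the others are small perturbations of a compact subset of $\mathcal F$. In the same way we make combinations of basic fields lie in $\mathcal F^0$.

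Fix finitely many balls $B_j$ covering $Q$. Call $g=\sum\theta_j\eta_j$, $0\le\theta_j\le1$, *admissible* if $\theta_j>0$ for these indices and for all basic ones, and $\theta_j=0$ for all but finitely many others. The admissible fields form a convex set.

Let $E_g$ be the complement of the balls with $\theta_j>0$. Then $E'\subset E_g\subset E\setminus Q$, and $g$ vanishes to second order on $E_g$. So $M^g=\{\nu=g(q)\}$, $E_g$ and $\Omega=\mathcal F\setminus E_g$ satisfy the hypotheses of Theorem 3.1.

**Enlarging the fan.** Let $J$ be the right half circle and let $\psi\ge0$ be a bump function supported near $-1$. For $u_0=(w_0,x_0)$, solve
$$w\circ A=w_0+\tau(1-\zeta)e_1,\qquad x(A(1))=x_0,\qquad \nu=g(q)+\tau\psi\,(g_0(q)+\gamma)\ \text{ on }\partial\Delta .$$
For $u_0=e_1$ and $0\le\tau\le1$, the boundaries lie in $\mathcal F$ over $Q$, so these discs are good. Now keep $\tau=1$ and slide $u_0$ to $0$. The free arc stays over $Q$, so Theorem 3.1 lifts all discs with $u_0$ near $0$.

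Let $v$ be the derivative of $(\nu-g)(A(1-s))$ at $s=0$. In the flat case $\partial v/\partial\gamma$ is a positive multiple of the identity. Hence $(u_0,\gamma)\mapsto(q(A(1)),v)$ is a local diffeomorphism. Choose $\gamma_1$ such that $v\ne0$ for $(u_0,\gamma)=(0,\gamma_1)$ and $g=0$. For small $s$ and $g$, the map
$$(u_0,\gamma)\mapsto\big(q(A(1-s)),\ s^{-1}(\nu-g)(A(1-s))\big)$$
is $\mathcal C^1$-close to this diffeomorphism.

Inverting it gives a neighborhood $V$ of $0$ in $M$ and an open convex truncated cone $\Gamma$, both independent of $g$, with sections $\sigma_g$ over $\{(q,g(q)+\nu):q\in V,\ \nu\in\Gamma\}$. These sections are single-valued, since the values of $s$ giving one point form an interval. They agree with $\sigma$ near $M^g\setminus E_g$. By uniqueness of path lifting they depend continuously on $g$.

The pairs $(g,\nu)$ representing a given point form a convex set. So the $\sigma_g$ define one section on the union of their domains. This union is stable under $\nu\mapsto\theta\nu$. Its cone at $q\in V$ is $C_q+\mathbb R_{>0}\Gamma\supset C_q$ if $q\in U$, and $\mathbb R_{>0}\Gamma$ otherwise.

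The new section agrees with $\sigma$ on $\mathcal F$. Indeed, a small multiple of any vector of $C_q$ can be written $g(q)+\nu$ with the segment $g(q)+[0,1]\nu$ inside $\mathcal F_q$, and equality propagates along rays. Adding this union to $\mathcal F$ gives a fan $\mathcal F'$ over $U\cup V$.

**Eliminating the hypersurface.** Now assume that $\sigma(\mathcal F)\subset\Sigma_0$ and $H^2(M,M\setminus E)=0$. Paths can be pushed off $E$, so $H^1(U,M\setminus E)=0$, and hence $H^2(M,U)=0$.

Perform the construction above with $(E',\mathcal F)$ in place of $(E,\mathcal F^0)$, so that $E_g=E'$. By the first part, $\mathcal F'$ is contained in a fan $\mathcal F''$ over $M$. Since $H^2(\mathcal F'',\mathcal F)=H^2(M,U)=0$, every $2$-chain in $\mathcal F''$ with boundary in $\mathcal F$ has intersection number zero with $X_\Sigma$.

For $u_0=\theta e_1$ we have $\operatorname{Re}w_1=\theta+|1-\zeta|^2/2$ and $|u|\le\theta+C|1-\zeta|$ on the boundary. By Lemma 2.2 these discs avoid $E'$ for $0<\theta\le1$, so they are $\Sigma_0$-good. For $\theta=0$ they meet $E'$ only at $\zeta=1$.

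Let $A$ have parameters near $(0,\gamma_1)$ and boundary off $E'$. Join it to one of these discs by a short segment of parameters. Along the segment, $E'$ is met only inside a short arc $J'$ about $1$. For small $s$, the images of $(1-s)J'$ sweep out a $2$-chain in the domain of $\sigma_g$ with boundary in $\mathcal F$. Modulo $\Sigma_0$, its lift is homologous to $\pm\widetilde A$. By positivity of intersections, $\widetilde A$ avoids $X_\Sigma$.

Such discs $A$ are dense, so Hurwitz's theorem gives the same conclusion for all parameters near $(0,\gamma_1)$. Thus, after shrinking $V$, $\Gamma$ and the $\eta_j$, the fan $\mathcal F'$ has values in $\Sigma_0$. This proves Proposition 2.1.

## 4. Proof of Theorem 3.1, part I

Identify $\Delta$ conformally with a smoothly bounded convex domain $D$ in the upper half plane, with variable $\lambda$, so that $I\subset\mathbb R$. The proof has five steps.

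**Step 1: Reduction to finite-dimensional families.** The space $T_A\mathcal B$ contains maps $V_1,\dots,V_d$ close to a constant basis of $\{y=0\}$. It is stable under multiplication by real polynomials in $\lambda$. By interpolation, for distinct $\lambda,\lambda'\in J$ and a given $\lambda_0\in D$, the maps
$$A\mapsto(A(\lambda),A'(\lambda))\in TM,\qquad A\mapsto(A(\lambda),A(\lambda'))\in M^2,\qquad A\mapsto(A(\lambda_0),A(\lambda))\in\mathbb C^N\times M\tag{4.1}$$
are submersive already on the span of the $\lambda^jV_i$, $j\le2$. This property is open; for $\lambda'$ near $\lambda$ one uses divided differences.

A $\mathcal C^1$ family in $\mathcal B$, parametrized by an open set $T\subset\mathbb R^k$, is *rich* if the first two maps are submersions and the free arcs lie in $\Omega$. Any compact $\mathcal C^1$ family with free arcs in $\Omega$ becomes rich after adding finitely many small parameters. Let $S\subset T$ be the closed set of discs whose boundary meets $E$.

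**Proposition 4.1.** *Let $T$ be rich and connected, and let $G$ be one of the following sets:*

- *the set of good discs;*
- *the set of good discs with $\widetilde A(\lambda_0)\in\mathcal U$, where $\mathcal U\subset\Sigma$ is a sheet over a ball containing all the points $A(\lambda_0)$.*

*Then $G=\emptyset$ or $G=T\setminus S$.*

Let us see that this implies Theorem 3.1. Discs avoiding $E$ are dense, since $\mathcal H^{d-1}(E)=0$. Any two discs near a given one lie in a connected rich family. Hence all discs of $\mathcal B'$ avoiding $E$ are good.

Near any $A$, take a convex chart in which $A(\lambda_0)$ is a coordinate. By the third map in (4.1), each fiber of this coordinate contains discs avoiding $E$. Any two of them have the same $\widetilde A(\lambda_0)$, by the second case of the proposition. So $\widetilde A(\lambda_0)$ is given by a local section of $\pi$, which extends the lift continuously to all nearby pairs $(A,\lambda)$.

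**Step 2: Typical discs.** On $J\times T$ use local coordinates $(\lambda,q,b)$, where $q=A(\lambda)$ and $b$ consists of $k-d$ of the coordinates of $T$. On $\{q\in E\}$, the measure $\mathcal H^{k-1}$ is dominated by a multiple of $d\lambda\,d\mu\,db$ [F, 2.10.45]. "Almost every disc" will refer to this product measure. In particular, $\mathcal H^{k-1}$ is locally finite on $S$.

When $\lambda$ is fixed, we translate it to $0$ and write the discs as $A_{q,b}$. We then choose $b=(t,b')$, where $t=du(A'(0))\in\mathbb R^d$. Thus
$$\partial_t\,u(A_{q,b}(\lambda))=\lambda\,(\mathrm{Id}+O(|\lambda|^\beta)).\tag{4.2}$$

Assign to each $p\in E_r$ one of countably many co-oriented $\mathcal C^1$ graphs $\mathcal N$ of codimension two covering $E_r$. Put $\mu'=\mu|_{E\setminus\mathcal N}$, and let $L:T_pM\to\mathbb R^2$ be a quotient map with kernel $T_p\mathcal N$. A disc $A=A_{p,b_0}$ is *typical* if:

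- **(T1)** $\mu'(B(p,r))=o(r^{d-2})$;
- **(T2)** $A(\partial D\setminus\{0\})\subset\Omega$ and $A'(0)\notin T_p\mathcal N\cup T_p^cM$;
- **(T3)** $\int_{K_\delta}|x-p|^{2-d}d\mu'(x)=o(\delta^{d-1})$, where $K_\delta$ is the union of the balls $B(A(\lambda),\delta|\lambda|)$ for small real $\lambda$.

With $p$ as origin, the *positive and negative sides* of $A$ are the half spaces $\{\pm\det(Lt,Lq)>0\}$.

We shall let $r\to0$ first and $\delta\to0$ afterwards. An event holds *with high probability* if the upper limit in $r$ of its failure probability tends to $0$ with $\delta$. A side *lies in* $G$ if, for every closed ball in that side, $A_{q,b}\in G$ with high probability, where $q/r$ is uniform in the ball and $b$ is uniform in $B(b_0,\delta)$. We define good and $\Sigma_0$-good sides in the same way.

An open set $G\subset T$ with $\partial G\subset S$ has locally finite perimeter. Its reduced boundary $\partial^*G$ is rectifiable, and $G$ blows up to a half space at each point of $\partial^*G$. On almost every line in a given direction, $1_G$ jumps only at points of $\partial^*G$ [AFP, 3.62, 3.59, 3.108].

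**Lemma 4.2.** *Almost every disc through $E_r$ is typical. Moreover, $\mathcal H^{k-1}$-almost every disc of $\partial^*G$ is a typical disc through $E_r$, with one side lying in $G$ and the other in its complement.*

*Proof.* Property (T1) is the density theorem [F, 2.10.19], and (T2) follows from (4.1).

For (T3), note that $|x-p|^{2-d}$ has integral at most $C_\ell$ over $\{p\in\mathcal N:|x-p|\le\ell\operatorname{dist}(x,\mathcal N)\}$. So for almost every $p$, the measure $|x-p|^{2-d}d\mu'$ is finite on cones transversal to $\mathcal N$.

Fix such a $p$ and fix $b'$. By (4.2), the equation $A_{p,b}(\lambda)=x$ locally determines $t$. Push $|x-p|^{2-d}d\mu'(x)\,d\lambda/|\lambda|$ forward to the $t$-space. The resulting measure is finite, and it is singular by (T2). So it gives mass $o(\delta^d)$ to $B(t,C\delta)$ for almost every $t$. Each $x\in K_\delta$ contributes a $\lambda$-interval of relative length $\delta$ to this ball. This proves (T3).

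Next suppose that a subset of $S$ of positive measure lies in a $\mathcal C^1$ hypersurface $\{\varphi=0\}$ and consists of discs through $E_u$. Write $\varphi$ in the coordinates $(\lambda,q,b)$. Almost everywhere on that subset $\partial_\lambda\varphi=\partial_b\varphi=0$, so $\partial_q\varphi$ is nonzero and annihilates $A'(\lambda)$.

For fixed $q$, the vector $A'(\lambda)$ lies in a given hyperplane only for a null set of $(\lambda,b)$. By Fubini's theorem there are therefore two values of $(\lambda,b)$ for which the functions $\varphi(\lambda,\cdot,b)$ vanish, with independent differentials, on a subset of $E_u$ of positive measure. This contradicts the definition of $E_u$.

Hence $\partial^*G$ is almost everywhere tangent to the hypersurface of discs meeting some $\mathcal N$. In the coordinates $(q,b)$, the tangent hyperplane is $\{\det(Lt,Lq)=0\}$.

Finally, fix $p$, and let $K$ be the set of $b$ at which $G$ has density one on a given side of this hyperplane. For $b\in K$, the proportion of $G$ among the $(q,\hat b)$ with $|\hat b-b|<r$ and $q/r$ in a ball of that side tends to $1$. Integrating over $K\cap B(b_0,\delta)$ shows that the side lies in $G$ at every density point $b_0$ of $K$. The same argument applies to the complement of $G$. $\square$

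**Step 3: Passable points.** The following lemma is proved in Sections 5 and 6.

**Main Lemma 4.3.**

**(a)** *Let $G$ be as in Proposition 4.1 and let $A\in T$ be a typical disc through $p$. Let $A^1$ be a typical disc through $p$ in any rich family, with $Lt$ and $Lt^1$ independent. Suppose that one side of $A$ lies in $G$ and that the side of $A^1$ of opposite sign is good. Then the other side of $A$ does not lie in the complement of $G$.*

**(b)** *Suppose that $\sigma(\Omega)\subset\Sigma_0$. For almost every transversal point $p$, if one side of a typical disc through $p$ is $\Sigma_0$-good, then both sides are good.*

Call $p$ *passable* if, for each sign, it lies on a typical disc whose side of that sign is good. For fixed $A^1$, the independence required in (a) holds for almost every $b$. So, by (a) and Lemma 4.2, the discs through a Borel set of passable points form a null subset of $\partial^*G$, in every rich family.

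**Step 4: Almost every $p\in E_r$ with $T_pE\not\supset T_p^cM$ is passable.** Let $B_{q,\tau}$ be a $\mathcal C^1$ family of discs with whole boundary in a nearly flat piece of $M$. Assume that they are constant for $\tau=0$, and that $q\mapsto B_{q,\tau}(e^{i\phi})$ is $\mathcal C^1$-close to a translation. For a Borel set $Z\subset E_r$, the area formula gives
$$\int\#\{(\tau,\phi):B_{q,\tau}(e^{i\phi})\in Z\}\,dq\asymp\iiint|\mathcal J|\,d\mu\,d\tau\,d\phi,\qquad \mathcal J=\det(L\partial_\phi B,L\partial_\tau B).\tag{4.3}$$
On the right, $\mu$ is restricted to the points of $Z$ attained as $q$ varies.

**Lemma 4.4.** *Suppose that, in every rich family, the reduced boundary of the set of good discs is carried by discs through $Z$. Let $E_1\subset Z\cap\mathcal N$. Suppose that, for a set of $q$ of positive measure, the surface $(\tau,\phi)\mapsto B_{q,\tau}(e^{i\phi})$ meets $Z$, and does so only at points of $E_1$ where $\mathcal J>0$. Then a subset of $E_1$ of positive measure lies on typical discs with good negative side. The same holds with the signs reversed, and for $\Sigma_0$-good discs.*

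*Proof.* Almost every surface meets $E$ finitely often. We may therefore restrict $q$ to a small box in which a fixed arc stays in $\Omega$ for all $\tau$. Use it as the free arc, and add small parameters $b$ to obtain a rich family.

Count separately the intersections with $Z\setminus E_1$ and those of each sign with $E_1$. These counts converge in $L^1(dq)$ as $b\to0$. Indeed, by (4.3), up to an error of uniformly small integral they are finite sums of indicator functions of images of compact sets, under diffeomorphisms that depend $\mathcal C^1$-continuously on $b$.

So the hypothesis holds for a set of $(q,b)$ of positive measure. On almost all the corresponding $\tau$-lines, the discs outside $S$ are good up to the first contact with $Z$. At density points of these contacts, the good discs have density one on the negative side. We conclude as at the end of the proof of Lemma 4.2. $\square$

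There are two types of points to treat. It suffices to apply Lemma 4.4 to an arbitrary compact set $E_1\subset\mathcal N$ of positive measure whose points are all of one type. Center the coordinates at a point where $E_1$ has density one in both $\mathcal N$ and $E$, and dilate by $1/\varepsilon$. In the rest of this step, $o(\cdot)$ refers to $\varepsilon\to0$. On bounded sets, $\mu(E\setminus E_1)=o(1)$.

*Transversal points.* We may localize so that $\sigma(\Omega)\subset\Sigma_0$.

Some complex line $\mathbb Ce_1\subset T_0^cM$ is transversal to $\mathcal N$. Otherwise the complex-linear and antilinear parts of $L:T^c_0M\to\mathbb C$ would have equal moduli, and $L$ would not be onto.

Take the discs with $B(1)=q$ and $w$-component $w(q)+\tau(1-\zeta)e_1$, for $0\le\tau\le1$ and $q$ near $-e_1$. Each surface meets $\mathcal N$ once, transversally. By (4.3), outside a set of $q$ of measure $o(1)$, this point is in $E_1$ and is the only intersection with $E_r$. Lemma 4.4 with $Z=E_r$ gives a $\Sigma_0$-good side, and Main Lemma 4.3(b) gives passability.

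*Points where $T_pE+T^c_pM$ is a hyperplane.* By the previous case, we may now take for $Z$ the set of non-transversal points of $E_r$. Let $\Theta(V)=d\nu(iV)$, whose kernel in $TM$ is $T^cM$. On $Z$,
$$|\mathcal J|\le C\big(|\Theta\,\partial_\phi B|+|\Theta\,\partial_\tau B|\big).\tag{4.4}$$

Since $0$ is not degenerate, we can choose coordinates with $T_0\mathcal N=\{\operatorname{Im}w_1=x_1=0\}$ such that the Levi vector $\mathcal L\in\mathbb R^n$ of $e_1$ has first component $\mathcal L_1>0$. The dilated manifold is $y=\varepsilon h_2(u)+o(\varepsilon)$, with $h_2$ quadratic and the error measured in $\mathcal C^{2,\alpha}$.

Fix a small $\eta$ and a smooth cutoff $\chi$ equal to $1$ on $[-1,1]$. Let $W$ be holomorphic in $\Delta$ with
$$W(1)=0,\qquad\operatorname{Re}W(e^{i\phi})=-(1-\chi(\phi/\eta))\sin\phi.$$
Then $W=i(\zeta-1)+O(\eta)$ and $|W'|\le C$.

Let $q$ range over the box where $|\operatorname{Im}w_1+1|<\eta$ and the other coordinates are bounded by $1$. First grow the disc with $B(1)=q$ until its $w$-component is $w(q)+We_1$. Then move $q$ for time $1+C\eta$ along the CR field with $w$-component $ie_1$. The boundary meets $\mathcal N$ only during the second phase, and only where $|W|\le C\sqrt\eta$.

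Throughout, the right side of (4.4) is $O(\varepsilon)$. So the set of $q$ whose surface meets $Z\setminus E_1$ has measure $o(\varepsilon)$.

In the second phase we have, with constants independent of $\eta$,
$$\Theta\,\partial_\phi B=\varepsilon\,\iota(\phi)\mathcal L+o(\varepsilon),\quad c\le\iota\le C,\qquad |\Theta\,\partial_\tau B|\le C\varepsilon|W|+o(\varepsilon).\tag{4.5}$$
The first quantity is the inward normal derivative of $\nu\circ B$. Green's formula evaluates it, and $\iota$ is a positive multiple of the integral of $|W'|^2$ over $\Delta$ against the Poisson kernel. For the second, the linearized Bishop equation shows that the term of order $\varepsilon$ is real affine in $W$. It vanishes at $\zeta=1$, because $q$ moves along a CR field.

At points of $E_1$, the conormal plane of $\mathcal N$ is spanned by $\langle\xi,\Theta\rangle$, with $\xi=(1,0,\dots,0)+o(1)$, and by a covector $d\operatorname{Im}w_1+o(1)$. By (4.5), all intersections with $E_1$ have the same sign and satisfy $|\mathcal J|\ge c\varepsilon$.

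Now consider the part of the surface where $|\phi|<\eta$, so that $\operatorname{Re}W=0$. Use the parameters $\phi$ and $\tau'=\tau+\operatorname{Im}W$. Then $\partial_{\tau'}B=ie_1+O(\varepsilon)$, while $\partial_\phi B$ has zero $w$-component, size $O(\varepsilon)$, and $x_1$-component at least $c\varepsilon$. This part therefore meets $\mathcal N$ at most once. By (4.3), it meets $E_1$ for a set of $q$ of measure at least $c_\eta\varepsilon$.

This exceeds $o(\varepsilon)$, so Lemma 4.4 applies. Replacing $e_1$ by $-e_1$ gives the other sign.

**Step 5: Points where $T_pE\supset T^c_pM$.** We now know that $\partial^*G$ is carried by discs through such points. Suppose that it has positive measure.

Fix $\lambda=0$, a graph $\mathcal N$, and a compact set $R$ of positive measure of pairs $(p,b)$ with $A_{p,b}\in\partial^*G$. Localize near a pair in the support of the measure on $R$. We may assume that it satisfies (T2), and that some bracket $[\mathsf X,\mathsf Y]$ of nonvanishing CR fields is not tangent to $\mathcal N$.

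Let $\Phi_\ell$ be the commutator of their flows for time $\ell$. We claim that
$$\int_{\operatorname{dist}(q,\mathcal N)<r}|1_G(\Phi_\ell q,b)-1_G(q,b)|\,dq\,db\le C\ell r^2.\tag{4.6}$$

Along almost every flow line, $1_G$ changes only when $A_{q,b}(\lambda)$ meets a point $x$ with $T_xE\supset T_x^cM$. Here $\lambda$ is small, and $|\mathcal J|\le C|\lambda|$, because the velocity at $\lambda=0$ is complex tangential.

Let $\mathcal N_\tau$ be the image of $\mathcal N$ at an intermediate time. For fixed $x$ and $\lambda$, the set of $b$ such that $\operatorname{dist}(q,\mathcal N_\tau)\le Cr$ has measure at most $C\min(1,r^2/\lambda^2)$, by (4.2). By (T2), this set is empty unless $|\lambda|\le Cr$ or $|\lambda|\asymp\operatorname{dist}(x,\mathcal N_\tau)$. Its measure thus has integral $O(r^2)$ against $|\lambda|\,d\lambda$, and the area formula gives (4.6).

Average $1_G(q,b)$ over the normal $2$-disc of radius $r$ at $p$. Since $G$ has density $1/2$ on $\partial^*G$, these averages tend to $1/2$ in $L^1(R)$. On the other hand, if $\Phi_\ell p\notin E$, then almost every disc through $\Phi_\ell p$ avoids $E$. The corresponding averages of $1_G(\Phi_\ell q,b)$ then tend to $0$ or $1$.

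By (4.6), we conclude that $\Phi_\ell p\in E$ outside a subset of $R$ of measure $O(\ell)$. Hence $\mu(\Phi_\ell\mathcal N)\ge c>0$ for all small $\ell$. But $\operatorname{dist}(\Phi_\ell p,\mathcal N)\asymp\ell^2$, so infinitely many of the $\Phi_\ell\mathcal N$ are disjoint. This contradicts the finiteness of $\mu$.

Thus $G$ has zero perimeter. Both $G$ and $T\setminus(S\cup G)$ are open, so one of them is empty. Proposition 4.1 is proved, subject to the Main Lemma.

## 5. Gluing analytic discs

For $s\ge0$ put
$$\lambda^*=-s^2/\lambda,\qquad\kappa=\lambda-\lambda^*.$$
On $\mathbb R$, the function $\kappa$ is real and $|\kappa|=|\lambda|+|\lambda^*|$. Moreover $\kappa(is)=0$.

Let $[g]_\lambda$ be the $\mathcal C^\beta$-norm of $\theta\mapsto g(\theta\lambda)$ on $[1,2]$. Set
$$\|g\|=\sup_{\lambda\in\mathbb R\setminus\{0\}}[g]_\lambda,\qquad\|g\|_*=\|g\|+\int_{\mathbb R}|g|\,\frac{d\lambda}{|\lambda|}.$$
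For real $g$, the Cauchy transform $\mathcal Cg(\lambda)=\pi^{-1}\int g(x)(x-\lambda)^{-1}dx$ has imaginary boundary part $g$. It satisfies $\sup|\mathcal Cg|+\|\mathcal Cg\|\le C\|g\|_*$. This follows from Privalov's estimate where $|x|\asymp|\lambda|$, and from $|x-\lambda|^{-1}\le C/|x|$ elsewhere.

For $q\in M$ choose a complex-linear map $I_q$, of class $\mathcal C^{1,\alpha}$ in $q$, with $d\nu_q(I_q\xi)=\operatorname{Im}\xi$ for $\xi\in\mathbb C^n$. Let $\chi=\chi_0(\kappa/\omega_0)$ be a cutoff equal to $1$ where $|\kappa|\le\omega_0$.

All data may depend in a Lipschitz way on a real parameter, and a dot denotes the derivative. Dilation of $\lambda$ is an allowed variation.

**Lemma 5.1.** *Let $F^0$ be holomorphic and put $\mathcal E=\chi\kappa^{-1}\nu(F^0)$. Suppose that, near the support of $\chi$,*
$$[F^0-q]_\lambda+[\dot F^0-\dot q]_\lambda+[\dot\kappa]_\lambda\le C|\kappa|,\qquad|\dot q|+\|\mathcal E\|_*+\|\dot{\mathcal E}\|_*\le\varepsilon.$$
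*If $\omega_0$ and $\varepsilon$ are small, there is a bounded holomorphic $\xi$ such that $F=F^0+\kappa I_q\xi$ maps the real set $|\kappa|\le\omega_0$ into $M$. It satisfies $\|\xi\|\le C\varepsilon$ and $\|\dot\xi\|\le C\varepsilon^\alpha$, uniformly in $s$.*

*Proof.* Put $\varrho(Z)=\nu(q+Z)-d\nu_q(Z)$ and $R(a,k)=\kappa^{-1}(\varrho(a+k)-\varrho(a))$. It suffices to solve
$$\xi=-\mathcal C\big(\mathcal E+\chi R(F^0-q,\kappa I_q\xi)\big).$$
The differential $d\varrho$ is Lipschitz and vanishes at $0$. Also $\int_{|\kappa|\le\omega}|\kappa|^c\,d\lambda/|\lambda|\le C_c\omega^c$ for $c>0$. So the right side has Lipschitz constant $C\omega_0$ on the unit ball, which gives a solution with $\|\xi\|\le C\varepsilon$.

For the derivative we use the following estimate. If $[a]_\lambda,[\dot a]_\lambda\le C|\kappa|$ and $[k]_\lambda,[\dot k]_\lambda\le h\le C|\kappa|$, then
$$[R]_\lambda+[\dot R]_\lambda\le C\big(h^\alpha+|\dot q||\kappa|^\alpha\big).\tag{5.1}$$
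Indeed, the terms containing $\dot\kappa$ and $\dot k$ are $O(h)$. The term containing $\dot a$ is controlled by
$$[d\varrho(a+k)-d\varrho(a)]_\lambda\le C\big([k]_\lambda+[k]_\lambda^\alpha[a]_\lambda\big).$$
Finally, $d\dot\varrho(Z)=(d^2\nu_{q+Z}-d^2\nu_q)\dot q=O(|Z|^\alpha|\dot q|)$.

Apply (5.1) at fixed $\xi$, with $h=C\varepsilon|\kappa|$. The usual estimate for fixed points of contractions then bounds $\dot\xi$. $\square$

We apply this lemma near typical discs $A,A^1$ through $p=0$, with $|q|\le Cr$ and with $b,b^1$ within $C\delta$ of their central values. The letter $\gamma$ now denotes small positive exponents depending only on $\alpha$ and $\beta$.

**Twisting.** Take $s=0$. Let $\Psi$ range over a compact smooth family of functions holomorphic near the closed upper half plane, including $\infty$, with $\Psi(0)=0$. Extend $e_1$ to a CR field $e_1(q)$, and put
$$F^0=A_{q,b}+k,\qquad k=r\Psi(\lambda/r)\,e_1(q).$$
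Then $\mathcal E=\chi R(A_{q,b}-q,k)$, and (5.1) applies with $h=C\min(r,|\lambda|)$.

We obtain a disc $A^\Psi_{q,b}$ through $q$. Its correction $\xi$ is $O(r^\gamma)$. So is $\dot\xi$ when $b$, $\Psi$ and $\log|\lambda|$ vary at bounded speed and $q$ varies at speed $O(r)$.

**Gluing.** Let $q+a$ and $q+a^1$ be two discs as above, twisted or not. For $0<s\le Cr$ put
$$F^0(\lambda)=q+a(\lambda)+a^1(\lambda^*)+c$$
on the Jordan domain $\{\lambda\in D:\lambda^*\in D^1\}$. Assume that $c,\dot c$ are $O(s)$ and that $d\nu_q(c),d\nu_q(\dot c)$ are $O(r^\gamma s)$. We also let $\log s$ vary at bounded speed, and we move $q$ only when $s\asymp r$ and $c=0$.

On $|\lambda|\ge s$,
$$\kappa^{-1}\nu(F^0)=\kappa^{-1}d\nu_q(c)+R(a,a^1+c)-R(0,a^1),$$
and there is a symmetric formula on $|\lambda^*|\ge s$. Apply (5.1) with $h=Cs$. We obtain a *glued disc* $F$ with $F(is)=F^0(is)$. Here $\xi$ and $\dot\xi$ are $O(r^\gamma)$, and even $O(s^\gamma)$ when $c=0$.

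Suppose that $c=0$ and that both original boundaries lie in $\Omega$. As $s\to0$, the two ends of $F$ converge to the original discs, while the neck stays in a small ball about $q\in\Omega$. Cutting along two half circles shows:

$$F\text{ is good for all small }s\iff\text{both original discs are good.}\tag{5.2}$$

In that case the lifts converge as well.

**Avoiding $E$.** Give the two discs the directions $t+e$ and $t^1-e$, where $e$ is uniform in a ball of radius $\delta$. Consider a bounded number of moves of the following kinds:

1. change $s$ monotonically, with $c=0$;
2. change $q$ by $O(r)$ and $\Psi$ by $O(1)$, with $s\asymp r$ and $c=0$;
3. change $b,b^1$ by $O(\delta)$ and $c$ by $O(s)$.

Put
$$P_r(q,s)=\int\big((s+|x-q|)^{2-d}-r^{2-d}\big)^+d\mu'(x).$$

**Lemma 5.2.** *Suppose that the arcs $|\kappa|\le\omega_0$ avoid $\mathcal N$ during a move. Then the probability that the boundary leaves $\Omega$ is at most*
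$$o(1)+C\delta^{-d}\sup P_r(q,s).$$
*The supremum is taken along the move, and $o(1)$ refers to $r\to0$ followed by $\delta\to0$. For a single disc with random $t$, when $q$ moves by $O(r)$, the bound $o(1)$ holds for the boundary part $|\lambda|\ge r$, provided this part avoids $\mathcal N$ near $p$.*

*Proof.* The rest of the boundary stays in $\Omega$ by (T2). Cut the arcs into dyadic pieces $|\kappa|\asymp\omega$, parametrized by $\log|\lambda|$ or $\log|\lambda^*|$.

On each piece $F$ is $C\omega$-Lipschitz, and $|F_e-F_{e'}|\ge c\,\omega|e-e'|$ by (4.2). Its speed, integrated over the move, is at most $\ell\omega$, where
$$\ell=C(\delta+\min(1,r/\omega)).$$
For a move of the first kind, this follows by summing $C(s+s^\gamma\omega)$ over dyadic $s\le C\min(r,\omega)$.

Consequently, the set of $e$ for which the piece meets a Borel set $Z\subset E$ is a Lipschitz image of a subset of $\omega^{-1}Z\times[0,1]\times[0,\ell]$. Its probability is at most $C\delta^{-d}\ell\,\omega^{2-d}\mu(Z)$. We sum this bound over three ranges.

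- For $\omega\ge r/\delta$, the pieces lie in the sets $K_{C\delta}$ of $A$ and $A^1$, and $\ell\le C\delta$. Their total contribution is $o(1)$ by (T3).
- For $r\le\omega\le r/\delta$, the contribution is $o(1)$ by (T1). The same holds for all remaining pieces in a move of the second kind.
- The other pieces lie in $B(q,C\omega)$, with $cs\le\omega\le r$. They give the term containing $P_r$. $\square$

By Fubini's theorem, the lemma also applies when the two directions are chosen independently.

We record two consequences of (T1), for $|q|\le Cr$. First, $P_r(q,\theta r)\to0$ uniformly in $q$, for each $\theta>0$. Second, let $\mathcal K$ be a point or a curve of length $O(r)$, displaced at random in all $d$ directions at scale $r$. Then
$$\mathbb E\sup_{q\in\mathcal K}P_r(q,0)\le Cr^{2-d}\mu'(B(0,Cr))\to0,\tag{5.3}$$
because $\mathcal K$ comes within $\omega$ of a given point with probability $O((\omega/r)^{d-1})$.

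## 6. Proof of Theorem 3.1, part II

We prove Main Lemma 4.3 in four steps.

**Step 1: Proof of (a).** Choose $q_1\in T_0M$ with $Lq_1=\pm(Lt+Lt^1)$, such that $-q_1$ belongs to the side of $A$ lying in $G$. Then $-q_1$ belongs to the good side of $A^1$. Put $q_\tau=r(\tau q_1+u_0)$, with $u_0$ random in a small ball.

Glue random discs of the two families at $q_{-1}$. Increase $s$ from $0$ to $r$, move $\tau$ from $-1$ to $1$, and let $s$ decrease to $0$.

Up to a small multiple of $r+|\kappa|$, the coordinates of $L(F(\lambda))$ in the basis $(Lt,Lt^1)$ are
$$(\pm\tau r+\lambda,\ \pm\tau r+\lambda^*).$$
Since $\lambda$ and $\lambda^*$ have opposite signs, this vector has norm at least $c(r+|\kappa|)$ throughout. So the arcs avoid $\mathcal N$ if $\omega_0$ is small.

By Lemma 5.2 and (5.3), the boundaries stay in $\Omega$ with high probability. The continuity principle and (5.2) show that the final disc $A_{q_1,b}$ is good. In the second case of Proposition 4.1, the point $F(\lambda_0)$ stays in $\pi(\mathcal U)$, so its lift stays in $\mathcal U$. Thus the final disc belongs to $G$ with high probability. This proves (a).

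**Step 2: Extension all around $\mathcal N$.** We turn to (b). Write $A'(0)=(a_0,v)\in\mathbb C^m\times\mathbb R^n$, where $v\ne0$. Using transversality, normalize $L:T_0M\to\mathbb C$ and $e_1$ so that $L(w_1e_1)=w_1$ and $L(A'(0))=1$. For a point $(q,\nu)$ put $s=|\nu|/(2|v|)$.

**Lemma 6.1.** *For every large $C_0$ there are $\varepsilon_0,\varepsilon_1>0$ and an open convex cone $\Gamma\ni v$ such that, for small $r$, there is a section $\sigma_r$ with values in $\Sigma_0$ over*
$$\mathcal R_r=\{(q,\nu):|q|<C_0r,\ |Lq|>r/C_0,\ \nu\in\Gamma,\ |\nu|<\varepsilon_0r,\ P_r(q,s)<\varepsilon_1\}.$$
*It equals $\sigma$ near each point of $M\setminus E$.*

*Proof.* Choose $c_0=\pm i$ such that $c_0e_1$ is in the $\Sigma_0$-good side. For bounded $\vartheta\in\mathbb C$ put
$$\Psi(\lambda)=(\lambda+c_0)\exp\frac{\vartheta}{1-i\lambda}-\lambda-c_0e^\vartheta.$$
If $Lq=rc_0e^\vartheta$, then along the real axis $L\circ A^\Psi_{q,b}$ is approximately
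$$(\lambda+rc_0)\exp\frac{\vartheta}{1-i\lambda/r}.$$
Its modulus is at least $c(r+|\lambda|)$. So discs obtained by gluing two such twisted discs avoid $\mathcal N$ if $s/r$ is small. This determines $\varepsilon_0$.

Let $\Gamma$ have aperture $\delta$. Given $Z=(q,\nu)\in\mathcal R_r$, choose a determination of $\vartheta$ and put $t=(a_0,\nu/2s)$. Glue the twisted discs through $q$ with directions $t\pm e$ and central value of $b'$. Choose $c=c(e)$ so that the resulting disc $F_e$ satisfies $F_e(is)=Z$.

This choice of $c$ is allowed. Up to $O(r^\gamma s)$, it equals $Z-q-2ist-2r\Psi(is/r)e_1$, whose normal component is $O(rs)$. The terms linear in $e$ cancel, so $\partial_ec=O(r^\gamma s)$.

We can reach $F_e$ as follows. Start from two random discs through a random point near $rc_0e_1$; they are $\Sigma_0$-good with high probability. Open the neck to $\varepsilon_0r/(2|v|)$. Move the base point to $rc_0e_1$, and then to $q$ while twisting. Adjust the directions, reduce the neck to $s$, and introduce $c$.

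Also, $F_e$ and $F_{e'}$ are joined by a move of the third kind which keeps $F(is)=Z$.

Fix $\delta$ small and then $\varepsilon_1$ small. By Lemma 5.2, for independent $e,e'$ and small $r$, with probability at least $3/4$ both discs are $\Sigma_0$-good and have the same lift at $is$. Therefore a single point of $\pi^{-1}(Z)$ occurs for more than half of all $e$. Call it $\sigma_r(Z)$.

A compact set of more than half of the $e$ remains good when $Z$ is perturbed, so $\sigma_r$ is continuous. If $Z$ is close to a point of $M\setminus E$, the half circle $F_e(\{|\lambda|=s\})$ lies in a ball in $\Omega$ and ends on the boundary. Hence $\sigma_r(Z)=\sigma(Z)$.

It remains to see that $\sigma_r$ does not depend on the determination of $\vartheta$. Every point of $\mathcal R_r$ is joined radially to the layer $|\nu|>\varepsilon_0r/2$, where the condition on $P_r$ is automatic. By (5.3), for all but a proportion $o(1)$ of the points of this layer, the whole ray down to $M\setminus E$ lies in $\mathcal R_r$. All determinations agree at these points, and hence everywhere. $\square$

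We make these sections independent of $p$ as follows. The *radial continuation* of $\sigma$ at $(q,\nu)$, for $q\notin E$, is the endpoint of the lift to $\Sigma_0$ of the ray from $q$, when this lift exists.

For rational $c>0$, let $O_c$ be the set of $Z=(q,\nu)$ for which a section with values in $\Sigma_0$, defined near $\overline B(Z,c|\nu|)$, equals the radial continuation on more than half of this ball. Such a section is unique. So $O_c$ is open and carries a section $\sigma^*$.

Let $\Pi$ be the differential at $0$ of the projection onto $M$, and put
$$Y=\{Z:\ y\in\Gamma,\ |\Pi Z|<C_0|L\Pi Z|,\ |y|<\varepsilon_0|L\Pi Z|\}.$$
By Lemma 6.1 and (5.3), for every compact $\mathcal Z\subset Y$ there are $c$ and $s_0$ such that $0$ belongs to
$$\mathcal P=\{\hat p\in\mathcal N:\hat p+s\mathcal Z\subset O_c\ \text{ for }0<s\le s_0\}.$$
Moreover, $\sigma^*$ coincides on $s\mathcal Z$ with the sections $\sigma_r$, $r\asymp s$.

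It suffices to consider countably many triples $(\mathcal Z,c,s_0)$. We exclude those $p$ which belong to one of the corresponding sets $\mathcal P$ without being a density point of it. They form the null set in (b).

**Step 3: Filling the hole.** Write $Z=(w_1,Z')$, where $Z'=(w',z)$. Put
$$V=\{Z':|(w',x)|<K_1,\ |y-v|<\delta_1\},\qquad\mathcal Z=\{K\le|w_1|\le4K\}\times\overline V.$$
Here $\delta_1$ is small, $K_1$ is arbitrarily large and $K\gg K_1$, so that $\mathcal Z\subset Y$.

**Lemma 6.2.** *For small $s$, the section $\sigma^*$ extends from $s\operatorname{int}\mathcal Z$ to a section with values in $\Sigma$ over the tube $s(\{|w_1|<4K\}\times V)$.*

*Proof.* Restrict $\mathcal P$ to a small neighborhood of $0$. For $Z'\in\hat p'+sV$, where $\hat p=(\hat p_1,\hat p')\in\mathcal P$ and $s<s_0$, put
$$\Lambda(Z',\zeta)=\oint_{|w_1-\hat p_1|=2Ks}f(\sigma^*(w_1,Z'))\,e^{\zeta w_1}\,dw_1 .$$
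Two representations of $Z'$ have nearly equal values of $s$, and their centers differ by $O(K_1s)$. The circles are therefore homotopic in the annulus, and $\Lambda$ is well defined and holomorphic.

Let $h$ be the upper regularization of $\limsup_{k\to+\infty}k^{-1}\log|\Lambda(Z',k\zeta)|$. It is plurisubharmonic and positively homogeneous in $\zeta$. Put
$$\mathbf d(Z')=\max_{|\zeta|=1}\big(h(Z',\zeta)+h(Z',-\zeta)\big)^+ .$$
Since $|\zeta|\,\mathbf d(Z')$ is plurisubharmonic, so is $\log\mathbf d$, possibly with the value $-\infty$ identically. On $\hat p'+sV$ we have $\mathbf d\le4Ks$.

We claim that $\mathbf d=0$ on the cone $(0,s_0)V$. After a large dilation, $\mathcal N$ projects to a graph $y=k(w',x)$ with $k(0)=0$ and $\operatorname{Lip}k\le\varepsilon$. We extend $k$ globally. The projection $\mathcal P'$ of $\mathcal P$ fills a large ball of this graph up to measure $\varepsilon$.

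For $a=(w',x,v')$ with $|(w',x)|<1$ and $|v'-v|<\delta_1/2$, define
$$B_a(\lambda)=(w',\,x+v'\lambda+\xi(\lambda)),\qquad \xi=\mathcal C\big(\chi\,k(w',x+v'\lambda+\operatorname{Re}\xi)\big),$$
where $\chi$ is a fixed cutoff equal to $1$ on $[-1,1]$. The equation is a contraction in $L^2(\mathbb R)$. Taking difference quotients, we find that $\xi$, $\partial_\lambda\xi$ and $\partial_a\xi$ are $O(\varepsilon)$ in $L^2$.

By the maximal theorem, the following hold outside a set of pairs $(a,\lambda)$, $|\lambda|\le1$, of measure $O(\varepsilon^2)$.

- The derivative $\xi'$ is much smaller than $\delta_1$ on the triangle $\lambda+\{|\operatorname{Re}\theta|<\operatorname{Im}\theta<2\}$.
- For fixed $\lambda$ and $v'$, the map $(w',x)\mapsto B_a(\lambda)$ is uniformly bi-Lipschitz on the remaining set. Here we use the pointwise bound for difference quotients by the maximal function of the gradient.

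By the second property, after discarding a further set of measure $O(\varepsilon)$, we also have $B_a(\lambda)\in\mathcal P'$. By the first, $B_a(\lambda+\theta)$ then belongs to $B_a(\lambda)+(\operatorname{Im}\theta)V$ on the triangle.

For a set of $a$ of positive measure, these $\lambda$ contain a compact subset of $[-1/2,1/2]$ of positive length. The union of its triangles is a Lipschitz Jordan domain containing $i$. On this domain,
$$\log\mathbf d(B_a(\lambda))\le\log(4K\operatorname{Im}\lambda).$$
The compact set has positive harmonic measure, by the theorem of F. and M. Riesz. Hence $\mathbf d(B_a(i))=0$. The map $a\mapsto B_a(i)\in V$ is bi-Lipschitz, so $\mathbf d$ vanishes on a set of positive volume. This proves the claim.

If $\Lambda\equiv0$, then $f\circ\sigma^*$ extends holomorphically to the tube. Suppose otherwise. The indicator of a nonzero entire function of exponential type has nonnegative width, so the maximum principle gives $h(Z',\zeta)+h(Z',-\zeta)\equiv0$. Thus $h$ is pluriharmonic, and homogeneity gives $h=\operatorname{Re}(\zeta\varphi(Z'))$ with $\varphi$ holomorphic.

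Consequently $e^{-\zeta\varphi}\Lambda$ has exponential type zero. By Hartogs' lemma, the exterior Cauchy integral of $f\circ\sigma^*$, expanded in powers of $(w_1-\varphi)^{-1}$, converges locally uniformly off $\{w_1=\varphi(Z')\}$. So $f\circ\sigma^*$ extends to the tube minus this hypersurface. By the definition of $\Sigma$, its germs give the required section. $\square$

**Step 4: Proof of (b).** Let $q_1$ be any point of the side not yet known to be good. Put $A_\tau=A_{r(\tau q_1+u_0),b}$ for $|\tau|\le1$, with $u_0$ random in a small ball. Choose $C_0$ large in terms of $q_1$ and $A'(0)$, and fix the constants of Lemma 6.1. Let $b$ be random in $B(b_0,\delta)$, where $\delta\to0$ again.

Consider the dome
$$\mathcal D=\{|\tau|=1,\ |\lambda|\le r\}\cup\{|\tau|\le1,\ |\lambda|=r\},\qquad\operatorname{Im}\lambda\ge0.$$
On it, $\nu(A_\tau(\lambda))=\operatorname{Im}\lambda\,(v+o(1))$. Its rim maps to a curve in $M$ on which $|L|\ge cr$. By (5.3), with high probability this curve avoids $E$ and has $\sup P_r(\cdot,0)$ as small as we wish.

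Fix a small $\theta>0$. A point of $\mathcal D$ with $\operatorname{Im}\lambda\le\theta r$ is mapped within $C\operatorname{Im}\lambda$ of that curve. So this part of the dome, apart from the rim, maps into $\mathcal R_r$ and is lifted by $\sigma_r$.

If $K_1\gg1/\theta$, each point with $\operatorname{Im}\lambda=s\ge\theta r$ maps into the tube of Lemma 6.2 for that $s$. The sections on these tubes depend continuously on $s$, since they extend $\sigma^*$.

The two lifts agree where $\operatorname{Im}\lambda=\theta r$. Indeed, changing $w_1$ so that $L\Pi Z$ increases along its ray joins such a point to $s\mathcal Z$. This path stays in the tube and in a fixed compact subset of $Y$, dilated by $s$. There $\sigma^*$ is defined, provided $c$ was chosen small enough.

We have thus lifted the whole dome continuously to $\Sigma$, and the lift equals $\sigma$ on the rim.

By Lemma 5.2, the boundary parts $|\lambda|\ge r$ of all the $A_\tau$ lie in $\Omega$ with high probability. The disc $A_{-1}$ is good with high probability, and its lift agrees with that of the dome by uniqueness. The continuity principle now lifts all the $A_\tau$ over $D\setminus\{|\lambda|\le r\}$. The dome lifts the remaining half disc of $A_1$. So $A_1$ is good with high probability.

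Every closed ball in the second side is covered by finitely many of the small balls used here. Hence that side is good. This proves Main Lemma 4.3, and with it Theorems 3.1 and 1.1. $\square$
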